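\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,cite}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N_0}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{General form of correlation functions of hypermary fields in conformal quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $\mathfrak{sl}(2)$ invariance conditions for $n$-point functions in which $k\ge1$ of the fields carry the non-local ``hypermary'' representation. For all complex weights, the 3-point functions form a space of dimension $2k+6$, and those obeying the spectral condition form a space of dimension $k+1$. For every $n\ge3$, each tempered solution is a fractional derivative of a sum of one primary correlator and $k$ single shadow transforms of primary correlators. This holds exactly when the weights avoid an explicit family of hyperplanes, and up to finitely many additional solutions otherwise.
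\end{abstract}

\section{Introduction}\label{sec:intro}
Quantum mechanics with $\mathfrak{sl}(2)$ symmetry goes back to de Alfaro, Fubini and Furlan \cite{dAFF}, and it serves today as the boundary side of the AdS$_2$/CFT$_1$ correspondence \cite{Chamon}. A first question about any such model is what the symmetry alone says about its correlators. For primary fields at separated points the answer is classical. In each ordering of the times there is one 3-point structure, and an $n$-point function contains one free function of $n-3$ cross-ratios.

Khodaee and Vassilevich \cite{KV} asked the same question for \emph{hypermary} fields, whose special conformal generator contains an inverse derivative. They found the 2-point function. By taking a fractional integral of a primary correlator, they also obtained a 3-point function with one hypermary field, for Casimir values $C\ge-\frac14$ and under some convergence inequalities. They did not determine all solutions, and they did not treat 3-point functions with several hypermary fields or higher-point functions.

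The closest later work concerns primaries in momentum space. Dhruva, Mazumdar and Yadav \cite{DMY} solved the one-dimensional Ward identities by Gauss functions for $n=3$ and by families of Appell and Lauricella functions for $n\ge4$. They pointed out that already for $n=4$ there may be other solutions, and left this question open. Completeness is also left open for the simplex integrals in higher dimensions \cite[Sec.~4.3.4]{BMS}. Complete classifications are available for local representations at three points; see \cite{Clerc} for higher-dimensional spheres.

Here we classify the solutions for any number of points, any number $k$ of hypermary fields and arbitrary complex weights. The 3-point functions are counted and computed in Sec.~\ref{sec:3point}. They are never unique, not even under the spectral condition. The main result is formula (\ref{main}) in Sec.~\ref{sec:npoint}, which shows that each hypermary field brings one extra free function of $n-3$ variables. As a special case it gives the tempered solutions of the equations of \cite{DMY} at non-zero frequencies.

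We take from \cite{KV} the idea of relating hypermaries to primaries by fractional derivatives. We also use three standard tools: Lizorkin test functions \cite{SKM}, the shadow transform \cite{FGGP}, and Bruhat's method of treating invariant distributions one stratum at a time \cite{Bruhat}. The new step is to identify the obstruction that prevents a hypermary correlator from being a fractional derivative of a primary one, and to realize that obstruction by a shadow transform.

\section{Non-local representations of $\mathfrak{sl}(2)$}\label{sec:rep}
Up to factors of $i$, the generators of \cite{KV} with weights $(\lambda,\rho)\in\mathbb C^2$ are
\begin{equation}
P=\partial_t,\qquad L=t\partial_t+\lambda,\qquad K=t^2\partial_t+2\lambda t+\rho\,\partial_t^{-1}.
\end{equation}
They obey $[P,K]=2L$ and $[L,K]=K$. Primaries have $\rho=0$. We write the Casimir as
\begin{equation}
C=\lambda(\lambda-1)-\rho=h(h-1),
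\end{equation}
where $h$ may be complex and is defined up to $h\to1-h$.

With the convention $f(t)=\int e^{-i\omega t}\hat f(\omega)\,d\omega$, the generator $K$ becomes $iQ_{\lambda,\rho}$, where
\begin{gather}
Q_{\lambda,\rho}=\omega\partial_\omega^2+2(1-\lambda)\partial_\omega+\frac\rho\omega ,\\
Q_{\lambda,\rho}|\omega|^a=(a-\lambda+h)(a-\lambda-h+1)\frac{|\omega|^a}{\omega}.\label{Qa}
\end{gather}
It follows that, for $\omega\neq0$,
\begin{equation}
Q_{\lambda,\rho}\,m(\omega)=m(\omega)\,Q_{h,0}\label{inter}
\end{equation}
whenever $m$ is homogeneous of degree $\lambda-h$ on each half-line. Such a Fourier multiplier also intertwines $P$ and $L$. It therefore maps the weights $(h,0)$ to $(\lambda,\rho)$.

We need two such multipliers. The first is the fractional derivative $D^{s}$ with $m=(-i\omega+0)^s$ and $s=\lambda-h$. The second is the shadow transform
\begin{equation}
Sf=\kappa*f,\qquad
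\kappa(t)=\begin{cases}t_+^{-2h},&2h\notin\{1,2,\dots\},\\ \mathrm{p.v.}\;t^{-2h},&2h\in\{1,2,\dots\}.\end{cases}\label{shadow}
\end{equation}
In both cases $\kappa$ is a homogeneous distribution of degree $-2h$ that equals $t^{-2h}$ for $t>0$. The multiplier of $S$ has degree $2h-1$, so $S$ maps the weights $(1-h,0)$ to $(h,0)$. In the first case $S=\Gamma(1-2h)D^{2h-1}$. In the second it is a multiple of the Hilbert transform composed with $\partial^{2h-1}$.

Now consider $n$ fields. Let $I\subset\{1,\dots,n\}$ label the hypermary ones, with $k=|I|\ge1$. For $j\notin I$ we have $\rho_j=0$ and put $h_j=\lambda_j$. For $j\in I$ we choose the root with
\begin{equation}
\re h_j\ge\tfrac12 .\label{root}
\end{equation}
The value $\rho_j=0$ is allowed for $j\in I$ as well. We write $\Lambda=\sum_j\lambda_j$, $\eta=\sum_jh_j$, $t_{jl}=t_j-t_l$ and $\N=\{0,1,2,\dots\}$.

Call the hyperplane $\omega_j=0$ the $j$-th \emph{wall}. Let $\cS_I$ be the space of Schwartz functions on $\R^n$ whose Fourier transforms vanish to infinite order on the walls $j\in I$. Its dual $\cS_I'$ consists of the tempered distributions modulo those with Fourier transform supported on these walls. In particular, $\cS'_\emptyset=\cS'$. For $j\in I$, the operators $\partial_j^{-1}$, $D_j^s$ and $S_j$ act on $\cS_I'$ with no convergence conditions, and $D_j^s$ is invertible.

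\section{Correlation functions}\label{sec:corr}
Let $\Sol_I(\lambda,\rho)$ be the space of $G\in\cS'_I$ that satisfy the invariance conditions
\begin{equation}
\sum_jP_jG=\sum_jL_jG=\sum_jK_jG=0.\label{ward}
\end{equation}
The first two say that $G$ is translation invariant and homogeneous of degree $-\Lambda$. Equivalently, $\hat G=\delta(\sum_j\omega_j)F$, where $F$ is homogeneous of degree $\Lambda-n+1$ on the hyperplane $V=\{\sum_j\omega_j=0\}$ with the walls $j\in I$ removed. Moreover, $F$ is the restriction of a tempered distribution on $V$ (Appendix~\ref{app:A}).

In \cite{KV} the inverse derivative is the integral from $-\infty$. Accordingly, we call a tempered distribution $G$ a \emph{decaying solution} if two conditions hold. First, for each $j\in I$ it has a tempered antiderivative in $t_j$ whose translates tend weakly to zero as $t_j\to-\infty$. Second, (\ref{ward}) holds in $\cS'$ with these antiderivatives.

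A decaying solution defines an element of $\Sol_I$ and is determined by it. Indeed, if that element is zero, then $\prod_{j\in I}\partial_j^NG=0$ for some $N$, and the decay allows us to remove the derivatives one at a time. So no solution is lost by working in $\cS_I'$.

\subsection{Two-point functions}\label{sec:2point}
Here $F$ is a combination of $\theta(\pm\omega_1)|\omega_1|^{\Lambda-1}$. Since $\sum_jK_jG$ is translation invariant, we may evaluate it at $t_2=0$. This gives
\begin{equation}
\Big(Q_{\lambda_1,\rho_1}+\frac{\rho_2}{\omega_2}\Big)F=(C_2-C_1)\frac F{\omega_1}=0 .
\end{equation}
There are two solutions if $C_1=C_2$ and none otherwise. This is the selection rule of \cite{KV}, now without the restriction $\Lambda>1$.

\subsection{Three-point functions}\label{sec:3point}
We say that $G$ obeys the \emph{spectral condition} if $F$ is supported in $\{\omega_1\ge0,\ \omega_3\le0\}$, as it is for a Wightman function. We shall prove the following statement.

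\medskip\noindent\emph{For $n=3$, $k\ge1$ and all complex weights, $\dim\Sol_I=2k+6$. The solutions obeying the spectral condition form a subspace of dimension $k+1$.}
\medskip

Evaluating the last condition in (\ref{ward}) at $t_3=0$, we get
\begin{equation}
\Big(Q_{\lambda_1,\rho_1}+Q_{\lambda_2,\rho_2}-\frac{\rho_3}{\omega_1+\omega_2}\Big)F(\omega_1,\omega_2)=0 .\label{Q3}
\end{equation}
In the half-plane $E=\omega_1+\omega_2>0$ put $x=\omega_1/E$ and $F=E^{\Lambda-2}f(x)$. Then (\ref{Q3}) becomes
\begin{multline}
x(1-x)f''+2\big[(1-\lambda_1)(1-x)-(1-\lambda_2)x\big]f'\\
+\Big[\frac{\rho_1}x+\frac{\rho_2}{1-x}-\rho_3+(\Lambda-2)(2\lambda_3+1-\Lambda)\Big]f=0 .\label{ode}
\end{multline}
For $\rho_j=0$ this is equivalent to the equation found in \cite{DMY}. It is a Riemann equation whose singular points $0,1,\infty$ are the three walls. At the $j$-th wall, $F$ has the exponents $\lambda_j-h_j$ and $\lambda_j+h_j-1$. Away from the walls, therefore,
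\begin{equation}
f=|x|^{\lambda_1+h_1-1}|1-x|^{\lambda_2+h_2-1}u(x),\label{fu}
\end{equation}
where $u$ solves the Gauss equation with parameters
\begin{equation}
\alpha=h_1+h_2-h_3,\qquad \beta=h_1+h_2+h_3-1,\qquad\gamma=2h_1 .
\end{equation}

Because $k\ge1$, the origin of $V$ is removed. We are thus solving a second order equation on the circle of directions in $V$, on which the walls mark six points. The $2k$ points with $j\in I$ are removed. They impose no condition, since all solutions have power growth there. The problem is invariant under relabelling the fields and under $\omega\to-\omega$, so to understand the remaining points it suffices to look at $x=0$ with $1\notin I$.

Near this point (\ref{ode}) has analytic coefficients, and the leading one has a simple zero. Komatsu's formula \cite{Komatsu} states that the hyperfunction solutions of an analytic linear ODE on an interval form a space whose dimension is the order of the equation plus the number of zeros of the leading coefficient, counted with multiplicity. Hence there are at most three independent distribution solutions near $x=0$.

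Two of them are the boundary values $f(x+i0)$ of holomorphic solutions. A third is
\begin{equation}
f_+=(1-x)^{\lambda_2+h_2-1}\sum_{m\ge0}\frac{(\alpha)_m(\beta)_m}{m!}\,\frac{x_+^{2h_1-1+m}}{\Gamma(2h_1+m)} .\label{fplus}
\end{equation}
This is a solution for large $\re h_1$, and it is entire in $h_1$, so it is always a solution. It is supported in $x\ge0$ and is never zero: for $-2h_1\in\N$ its most singular term is $\delta^{(-2h_1)}(x)$. Consequently, \emph{at a primary wall every solution on one side extends across, and the extensions form a one-parameter family.}

The removed points cut the circle into $2k$ open arcs. An arc containing $p$ primary points carries $2+p$ solutions. The total is $4k+(6-2k)=2k+6$.

Under the spectral condition, the support lies in the closed arc that runs from wall 1 through wall 2 to wall 3. Starting from an end of this arc we have two solutions if that end is hypermary. If it is primary we have one, of the type (\ref{fplus}). There are now two cases.
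\begin{itemize}
\item If $2\in I$, the two halves of the arc are independent. The dimension is $2+|I\cap\{1,3\}|=k+1$.
\item If $2\notin I$, one of the ends is hypermary. Start from the other end, which gives $k$ solutions. Crossing wall 2 adds one more, and the hypermary end imposes nothing. The dimension is again $k+1$.
\end{itemize}
This proves the statement.

To write the solutions in the time domain, suppose that
\begin{equation}
\re(\lambda_j-h_j)>0\ \ (j\in I),\qquad \re\lambda_j>0\ \ (j\notin I),\qquad\re\Lambda>1 .\label{range}
\end{equation}
Then $F$ and all $F/\omega_j$ with $j\in I$ are locally integrable on $V$. Both exponents at a hypermary wall have positive real part, so (\ref{Q3}) holds across that wall with no delta terms. It holds at the origin as well, because its left-hand side has degree $\Lambda-3$ and $\re(\Lambda-3)>-2$. By the Riemann--Lebesgue lemma, $iF/\omega_j$ gives an antiderivative that vanishes as $t_j\to-\infty$. So in the range (\ref{range}) \emph{all} solutions are decaying solutions.

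Integrating over $E$, we find the $k+1$ Wightman solutions in the form
\begin{equation}
G=\Gamma(\Lambda)\int_0^\infty \frac{f(x)\,dx}{[\,i(t_{23}+x\,t_{12})]^{\Lambda}},\qquad \mathrm{Im}\,t_{12}<0,\quad\mathrm{Im}\,t_{23}<0 .
\end{equation}
Let $2\in I$, and put $p=\lambda_1+h_1$ and $q=\lambda_2+h_2$. Up to a constant, one solution is
\begin{align}
\Psi&=\int_0^1\frac{x^{p-1}(1-x)^{q-1}\,{}_2F_1(\alpha,\beta;\gamma;x)}{(t_{23}+x\,t_{12})^{\Lambda}}\,dx\nonumber\\
&=\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)\,t_{23}^{\Lambda}}\sum_{m,r\ge0}\frac{(\alpha)_m(\beta)_m(\Lambda)_r(p)_{m+r}}{(\gamma)_m(p+q)_{m+r}\,m!\,r!}\Big(-\frac{t_{12}}{t_{23}}\Big)^r .\label{Psi}
\end{align}
The series converges for $|t_{12}|<|t_{23}|$ and follows by termwise use of the beta integral.

If $1\in I$, a second solution is obtained by $h_1\to1-h_1$. When $2h_1$ is an integer, one uses instead any second solution of the Gauss equation. The rest of a basis is obtained by exchanging the weights of fields 1 and 3 together with $t_{12}\leftrightarrow t_{23}$. In particular, three hypermary fields have four Wightman structures, and the case $I=\{2\}$ considered in \cite{KV} has two.

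\subsection{$n$-point functions}\label{sec:npoint}
For $J\subset I$, let $\Sol_J(h)$ be the space of solutions in $\cS_J'$ with the primary weights $(h_j,0)$. Thus $\Sol_\emptyset(h)$ consists of the ordinary tempered primary correlators. Let $h^{(i)}$ be obtained from $h$ by the single replacement $h_i\to1-h_i$. The main result is as follows.

\medskip\noindent\emph{Let $n\ge3$. For $G_0\in\Sol_\emptyset(h)$ and $G_i\in\Sol_\emptyset(h^{(i)})$, the expression
\begin{equation}
G=\prod_{j\in I}D_j^{\lambda_j-h_j}\Big(G_0+\sum_{i\in I}S_iG_i\Big)\label{main}
\end{equation}
belongs to $\Sol_I(\lambda,\rho)$. For all complex weights, these solutions form a subspace of finite codimension. They are all the solutions if none of the numbers
\begin{equation}
1-\eta,\qquad \eta-2h_i-(n-2),\qquad\eta-2h_i-2h_l-(n-3)\label{res}
\end{equation}
with $i\in I$ and $l\ne i$ belongs to $\N$.}
\medskip

That (\ref{main}) is a solution follows from (\ref{inter}). The same relation shows that $\prod_{j\in I}D_j^{\lambda_j-h_j}$ maps $\Sol_I(h)$ isomorphically onto $\Sol_I(\lambda,\rho)$. It is therefore enough to study $\Sol_I(h)$.

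From now on $K=\sum_j(t_j^2\partial_j+2h_jt_j)$. Let $\cH^d_J(n)$ be the space of elements of $\cS'_J$ in $n$ variables that are translation invariant and homogeneous of degree $d$. Then $K$ maps $\cH_J^{-\eta}(n)$ to $\cH_J^{1-\eta}(n)$, and its kernel is $\Sol_J(h)$. Fix $i\in I$ and put $J=I\setminus\{i\}$. We first assume that none of the numbers (\ref{res}) is in $\N$, and proceed in three steps.

\paragraph{Step 1: the obstruction.}
Let $G\in\Sol_I(h)$. Since $-\eta\notin\N$, Appendix~\ref{app:A} gives a lift $\tilde G\in\cH_J^{-\eta}(n)$ of $G$. The Fourier transform of $K\tilde G$ has finite order and is supported on the $i$-th wall. Hence $K\tilde G$ is a polynomial in $t_i$ with coefficients in $\cS'_J(\R^{n-1})$.

Suppose its degree is $M\ge1$. Its leading coefficient $c$ lies in $\cH_J^{1-\eta-M}(n-1)$. For any $l\ne i$, the distribution $(t_i-t_l)^{M-1}c$ lies in $\cH_J^{-\eta}(n)$ and vanishes on $\cS_I$, and
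\begin{equation}
K\big[(t_i-t_l)^{M-1}c\big]=(M-1+2h_i)\,t_i^M\,c+\text{lower powers of }t_i .\label{raise}
\end{equation}
The factor $M-1+2h_i$ is non-zero by (\ref{root}). So we can lower $M$ by changing the lift. After finitely many changes,
\begin{equation}
K\tilde G=b,\qquad b\in\cH_J^{1-\eta}(n-1)\ \text{ independent of }t_i .\label{anom}
\end{equation}
The lift with this property is unique. Indeed, two lifts differ by a polynomial in $t_i$, and $K$ raises the degree of any non-zero polynomial, as in (\ref{raise}). Thus $b$ depends linearly on $G$. It vanishes exactly when $G$ comes from $\Sol_J(h)$.

\paragraph{Step 2: realizing the obstruction.}
Since $1-\eta\notin\N$, Appendix~\ref{app:A} lifts any $b\in\cH_J^{1-\eta}(n-1)$ to a tempered $\tilde b\in\cH_\emptyset^{1-\eta}(n-1)$. In the region where $t_i$ is the earliest time, define
\begin{equation}
G_i=\prod_{l\ne i}(t_l-t_i)^{-2h_l}\;\tilde b\Big(\Big\{\frac1{t_i-t_l}\Big\}_{l\ne i}\Big),\qquad t_i<\min_{l\ne i}t_l .\label{Gi}
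\end{equation}
In Appendix~\ref{app:B} we extend (\ref{Gi}) to an element of $\Sol_\emptyset(h^{(i)})$ supported in the closure of this region. In Appendix~\ref{app:C} we show that its shadow integral converges,
\begin{equation}
U_i=\int d\tau\,\kappa(t_i-\tau)\,G_i\big|_{t_i=\tau}\ \in\ \cH_\emptyset^{-\eta}(n),\label{U}
\end{equation}
where $\kappa$ is the kernel (\ref{shadow}) with $h=h_i$. We also show there that
\begin{equation}
KU_i=\tilde b,\qquad U_i=S_iG_i\ \text{ on }\cS_{\{i\}} .\label{KU}
\end{equation}
The first identity arises as a boundary term at $\tau=-\infty$.

\paragraph{Step 3: induction.}
By (\ref{anom}) and (\ref{KU}), $\tilde G-U_i$ belongs to $\Sol_J(h)$. So $G$ is the sum of $S_iG_i$ and the restriction of an element of $\Sol_J(h)$. Repeating the argument for the remaining elements of $I$, we arrive at $\Sol_\emptyset(h)$. This proves (\ref{main}).

Now let the weights be arbitrary. The assumption on (\ref{res}) was used only in Appendices~\ref{app:A} and~\ref{app:B}. As shown there, both constructions still work on subspaces of finite codimension. All choices can be made linearly, by making them on an algebraic basis. Each of the $k$ induction steps therefore imposes only finitely many linear conditions on $G$, which completes the proof.

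\medskip
We add three remarks. In the first two, no number in (\ref{res}) belongs to $\N$.
\begin{enumerate}
\item Steps 1 and 2 give an exact sequence
\begin{equation}
0\to\Sol_{J}(h)\to\Sol_I(h)\to\cH_J^{1-\eta}(n-1)\to0 .\label{exact}
\end{equation}
In momentum space, an element of the last space is an arbitrary extendable distribution on a sphere $S^{n-3}$ with the walls of $J$ removed. This is the extra free function of $n-3$ variables. The terms $G_0$ and $S_jG_j$ with $j\ne i$ all come from $\Sol_J(h)$, so \emph{none of the $k$ shadow terms can be omitted}. Fractional derivatives of $G_0$ alone give a subspace of codimension $2k$ for $n=3$, and of infinite codimension for $n\ge4$.

\item The extra terms also occur among decaying solutions. Let $\tilde G=G_0+\sum_iU_i$. Smeared in all times but $t_i$, it is a smooth function of $t_i$, by translation invariance. It is $O(|t_i|^M)$ with $M$ independent of the test function. Dilatation invariance trades $t_i\partial_i$ for an operator on the test function, so $\partial_i^N\tilde G=O(|t_i|^{M-N})$. Also, $K\tilde G$ is a sum of terms each independent of some $t_i$ with $i\in I$. For large $N$, therefore, $\prod_{j\in I}\partial_j^N\tilde G$ is a decaying solution with $\lambda_j=h_j+N$ and $\rho_j=2Nh_j+N(N-1)$ for $j\in I$.

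\item For $n$ identical hypermary fields the numbers (\ref{res}) are $1-nh$, $(n-2)(h-1)$ and $(n-4)(h-1)-1$. They avoid $\N$ for all $n\ge3$ if $h$ is not rational, and also if $\re h<1$. The latter case includes every real $C<0$, and in particular the range $C<-\frac14$ excluded from the 3-point computation in \cite{KV}.
\end{enumerate}

\section{Conclusions}\label{sec:con}
The fractional derivative construction of \cite{KV} produces one of $k+1$ families of solutions of the invariance conditions. The other $k$ families are obtained by replacing one field at a time by its shadow, and no multiple shadow transforms are needed. At three points this leaves $k+1$ independent Wightman structures for all weights. A holographic test involving hypermary fields must in general match $k+1$ coefficients rather than one. Taking $I=\{1,\dots,n\}$ and $\rho_j=0$ in (\ref{main}) describes the tempered solutions of the momentum space equations of \cite{DMY} away from zero frequencies.

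Two questions remain open. For $n\ge4$ we have not computed the finite codimension on the hyperplanes singled out by (\ref{res}); it may vanish on some of them. Also, (\ref{main}) applies to Wightman functions, but we have not shown that $G_0$ and the $G_i$ can be chosen to obey the spectral condition separately.

\appendix

\section{Lifting homogeneous distributions}\label{app:A}
We use the following facts \cite[Theorems 3.2.3, 3.2.4, 7.1.18]{Hormander}. A homogeneous distribution of degree $e$ on $\R^p\setminus\{0\}$ always extends to a tempered distribution on $\R^p$. If $-e-p\notin\N$, it has a unique homogeneous extension. Otherwise it has a homogeneous extension if and only if finitely many of its angular moments vanish.

We claim that for $n\ge2$ and $J\subsetneq I$, every $G\in\cH^d_I(n)$ lifts to $\cH^d_J(n)$, unless $J=\emptyset$ and $d\in\N$. In that case the claim holds on a subspace of finite codimension.

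Off the walls of $I$, translation invariance gives $\hat G=\delta(\sum_j\omega_j)F$. Let $\psi$ be a Schwartz function on $V$ that is flat on those walls. Let $\pi$ be the orthogonal projection onto $V$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Put
\begin{equation*}
\varphi(\omega)=\psi(\pi\omega)\,\chi\Big(\frac{\sum_j\omega_j}{\epsilon(\pi\omega)}\Big),\qquad \epsilon(\omega)=\Big(1+\sum_{j\in I}\omega_j^{-2}\Big)^{-1/2}.
\end{equation*}
On the support of $\varphi$, $\omega_j$ and $(\pi\omega)_j$ are comparable for $j\in I$. So $\varphi$ is a Schwartz function flat on the walls of $I$, and it depends continuously on $\psi$. By the Hahn--Banach theorem, $F(\psi)=\hat G(\varphi)$ extends to a tempered distribution $\tilde F$ on $V$.

The degree of $F$ is $e=-d-(n-1)$. Use polar coordinates $(r,\vartheta)$ on $V$, and take $\chi_1\in C_c^\infty(0,\infty)$ with integral $1$. The formula
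\begin{equation}
\tilde f(\phi)=\big\langle\tilde F,\;r^{-e-n+2}\chi_1(r)\,\phi(\vartheta)\big\rangle\label{polar}
\end{equation}
defines a distribution on the unit sphere, and $r^e\tilde f$ is a homogeneous extension of $F$ to $V\setminus\{0\}$. If $J\neq\emptyset$, the origin lies on a wall of $J$ and we are done. If $J=\emptyset$, we apply the facts above with $p=n-1$, for which $-e-p=d$.

\section{Construction of $G_i$}\label{app:B}
Put $x_l=t_l-t_i$ for $l\ne i$. A distribution $g(x)$ on $\R^{n-1}$ defines an element of $\Sol_\emptyset(h^{(i)})$ if and only if it is homogeneous of degree $d=2h_i-1-\eta$ and
\begin{equation*}
K'g=0,\qquad K'=\sum_{l\ne i}(x_l^2\partial_l+2h_lx_l).
\end{equation*}
For a non-empty set $B$ of indices $l\ne i$, let $O_B=(0,\infty)^B$, and let $K_B$ be the part of $K'$ with $l\in B$. With $w_l=1/x_l$,
\begin{equation}
K_B\Big[\prod_{l\in B}x_l^{-2h_l}\,v(w)\Big]=-\prod_{l\in B}x_l^{-2h_l}\sum_{l\in B}\frac{\partial v}{\partial w_l}.\label{inv}
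\end{equation}
The distribution (\ref{Gi}) has degree $d$. Since $\tilde b$ is translation invariant, (\ref{inv}) shows that $K'$ annihilates it on the open orthant.

Call a distribution on $O_B$ \emph{tempered} if it is continuous on the Schwartz functions supported in $\overline O_B$. This property is preserved by $x_l\to1/x_l$ and by multiplication by powers of the $x_l$. In particular (\ref{Gi}) is tempered. A homogeneous tempered distribution on $O_B$ has a homogeneous extension to $\R^B\setminus\{0\}$ supported in $\overline O_B$. To obtain it, apply the Hahn--Banach theorem with a seminorm taken over $\overline O_B$, and then average radially as in (\ref{polar}).

\paragraph{An auxiliary equation.}
Let $f$ be tempered on $O_B$ and homogeneous of degree $e-1$ in $w$. We look for a tempered $v$ of degree $e$ with $\sum_l\partial v/\partial w_l=f$. For $|B|=1$, $f$ is a multiple of $w^{e-1}$, and $v$ exists if $e\ne0$. We now show that for $|B|\ge2$ it exists for every $e$.

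Put $r=\sum_lw_l/|B|$ and $z_l=w_l/r-1$. Then $z$ ranges over a bounded open simplex in a vector space of dimension $p=|B|-1\ge1$. With $f=r^{e-1}f_0(z)$ and $v=r^ev_0(z)$, the equation reads
\begin{equation*}
(e-z\cdot\partial_z)\,v_0=f_0 .
\end{equation*}
Extend $f_0$ to a compactly supported distribution. The Fourier transform of the equation is $(\xi\cdot\partial_\xi-c)\,\hat v_0=\hat f_0$, where $c=-p-e$ and $\hat f_0$ is smooth with polynomial growth.

Let $T=\sum_jT_j$ be the Taylor polynomial of $\hat f_0$ at $0$, of some order greater than $\re c$, with $T_j$ homogeneous of degree $j$. A tempered solution is
\begin{equation*}
\hat v_0(\xi)=\int_0^1s^{-c-1}(\hat f_0-T)(s\xi)\,ds+\sum_{j\ne c}\frac{T_j(\xi)}{j-c}+T_c(\xi)\log|\xi| ,
\end{equation*}
where the last term is present only if $c\in\N$.

\paragraph{Extension to the faces.}
We work on $\R^{n-1}\setminus\{0\}$. Let $g$ be a homogeneous extension of (\ref{Gi}) supported in the closed orthant. Then $K'g$ is supported on the boundary faces. We remove it by induction on the dimension of the faces.

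Suppose that $K'g$ is supported on faces of dimension at most $q$, where $1\le q\le n-2$. Take $B$ with $|B|=q$, and let $A$ be the set of the remaining indices $l\ne i$. On the open set where all $x_l$ with $l\in B$ are positive,
\begin{equation*}
K'g=\sum_{|\mu|\le M}\delta^{(\mu)}(x_A)\,f_\mu(x_B).
\end{equation*}
The sum is finite because $g$ is homogeneous and the unit sphere is compact. The $f_\mu$ are homogeneous and tempered on $O_B$. Moreover,
\begin{equation*}
K'\big[\delta^{(\mu)}(x_A)\,u(x_B)\big]=\delta^{(\mu)}(x_A)\,K_Bu+\text{terms with smaller }|\mu| .
\end{equation*}

For $|\mu|=M$ we solve $K_Bu_\mu=f_\mu$, with $u_\mu$ tempered of degree $d+|A|+|\mu|$. By (\ref{inv}) this is the auxiliary equation. It is always solvable for $q\ge2$. For $B=\{l\}$ we have
\begin{equation*}
e=-2h_l-(d+n-2+|\mu|)=\eta-2h_i-2h_l-(n-3)-|\mu| ,
\end{equation*}
which is non-zero if the third number in (\ref{res}) is not in $\N$.

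Extend $u_\mu$ homogeneously with support in $\overline O_B$, and subtract $\delta^{(\mu)}(x_A)u_\mu$ from $g$. This lowers $M$, and it changes $g$ only on the closure of the face $B$. Repeating for all orders and all $B$ with $|B|=q$, we lower $q$. Finally we obtain $K'g=0$ on $\R^{n-1}\setminus\{0\}$.

\paragraph{Extension to the origin.}
The number $-d-(n-1)$ is the second one in (\ref{res}). If it is not in $\N$, then $g$ extends homogeneously to $\R^{n-1}$. Now $K'g$ is supported at the origin and has degree $d+1$. It could be non-zero only if $-(d+1)-(n-1)\in\N$, which is also excluded. This completes the construction.

For exceptional weights, an obstruction can arise only at the following places:
\begin{itemize}
\item the finitely many constants multiplying $w^{-1}$ in the $f_\mu$, for $B=\{l\}$ and the one value of $|\mu|$ with $e=0$;
\item the finitely many angular moments needed at the origin;
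\item the value of $K'g$ in the finite-dimensional space of distributions of degree $d+1$ supported at the origin.
\end{itemize}
With linear choices throughout, these are finitely many linear conditions on $\tilde b$.

\section{Identities involving $U_i$}\label{app:C}
Write $\tau$ for the $i$-th argument of $G_i$, write $t'$ for the others, and put $\langle t'\rangle=(1+|t'|^2)^{1/2}$. Let $y=-1/\tau$. Then $1/(\tau-t_l)=-y+y^2t_l/(1+yt_l)$. By translation invariance and homogeneity of $\tilde b$, in the region $\tau\le-2\langle t'\rangle$ we have
\begin{equation}
G_i=y^{2-2h_i}\,\tilde b_y(t'),\qquad \tilde b_y=\prod_{l\ne i}(1+yt_l)^{-2h_l}\;\tilde b\Big(\Big\{\frac{t_l}{1+yt_l}\Big\}\Big).\label{tail}
\end{equation}

Let $\chi_R(\tau)=\chi(\tau/R)$, with $\chi$ as in Appendix~\ref{app:A}. Define $U^R=\kappa*(\chi_RG_i)$, the convolution being in the $i$-th variable. For $\varphi\in\cS(\R^n)$,
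\begin{equation*}
\langle U^R,\varphi\rangle=\langle G_i,\chi_R\psi\rangle,\qquad\psi(\tau,t')=\int\kappa(t-\tau)\varphi(t,t')\,dt .
\end{equation*}
The function $\psi$ is smooth. Together with its derivatives, it decreases rapidly in $t'$ and grows at most polynomially in $\tau$. As $\tau\to-\infty$,
\begin{equation}
\psi(\tau,\cdot)=y^{2h_i}\Big(\int\varphi(t,\cdot)\,dt+O(y)\Big)\quad\text{in }\cS(\R^{n-1}).\label{psi}
\end{equation}

Let $\sigma$ be a smooth function of $\tau/\langle t'\rangle$ that equals $1$ on $(-\infty,-3]$ and $0$ on $[-2,\infty)$. We split $G_i=(1-\sigma)G_i+\sigma G_i$.

The support of $G_i$ lies in $\tau\le\min_lt_l$. Hence $|\tau|\le3\langle t'\rangle$ on the support of $(1-\sigma)G_i$, and there $\psi$ decreases rapidly in all variables. This part of the pairing converges as $R\to\infty$.

On the support of $\sigma$ we have $|yt_l|\le\frac12$. So $\sigma\tilde b_y$ is bounded in $\cS'(\R^{n-1})$ and tends to $\tilde b$ as $y\to0$. By (\ref{tail}) and (\ref{psi}),
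\begin{equation}
\big\langle\sigma G_i(\tau,\cdot),\psi(\tau,\cdot)\big\rangle=\tau^{-2}\big(\langle\tilde b,\varphi\rangle+o(1)\big),\qquad\tau\to-\infty,\label{decay}
\end{equation}
where on the right $\tilde b$ is regarded as a distribution on $\R^n$ independent of $t_i$. This is integrable in $\tau$. Therefore $U^R$ converges in $\cS'$ to a limit $U_i$, which defines (\ref{U}). If $\varphi\in\cS_{\{i\}}$, then $\psi$ is a Schwartz function and the limit is $\langle G_i,\psi\rangle$. This proves the second identity in (\ref{KU}).

It remains to apply the generators. Homogeneity of $\kappa$ gives
\begin{align*}
(t\partial_t+\tau\partial_\tau+2h_i)\,\kappa(t-\tau)&=0,\\
(t^2\partial_t+2h_it+\tau^2\partial_\tau+2h_i\tau)\,\kappa(t-\tau)&=0 .
\end{align*}
Thus, on distributions with compact support in $\tau$, convolution with $\kappa$ intertwines the generators of weight $1-h_i$ with those of weight $h_i$. Since $G_i\in\Sol_\emptyset(h^{(i)})$, the total generators $P$, $L$, $K$ of weights $h$ send $U^R$ to
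\begin{equation*}
\kappa*\big(\tau^p\,\chi_R'\,G_i\big),\qquad p=0,1,2,
\end{equation*}
respectively.

On the support of $\chi_R'$, $|\tau|$ is of order $R$. The contribution of $(1-\sigma)G_i$ tends to zero, because there $|t'|$ is at least of order $R$. By (\ref{decay}), the contribution of $\sigma G_i$ is
\begin{equation*}
\int_{-\infty}^0\tau^{p-2}\chi_R'(\tau)\big(\langle\tilde b,\varphi\rangle+o(1)\big)\,d\tau .
\end{equation*}
This tends to $0$ for $p=0,1$ and to $\langle\tilde b,\varphi\rangle$ for $p=2$. Hence $U_i\in\cH_\emptyset^{-\eta}(n)$ and $KU_i=\tilde b$.

\end{document}
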